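\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dimM}{\overline{\dim}_{\mathrm M}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}

\begin{document}


\title{Holomorphic motions, dimension and nearest neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

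\begin{abstract}
Fuhrer, Ransford and Younsi showed that, when a bounded plane set moves
holomorphically, its upper Minkowski dimension either vanishes identically
or is the reciprocal of an infimum of harmonic functions.
We give a short proof based on the theorems of Schottky and Harnack,
with no extension of the motion and no quasiconformal mappings.
We also recover their theorems on packing and Hausdorff dimension,
and answer a question of Menssen and Younsi on Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $D(a,r)$ is the open disk in $\CC$ with centre $a$ and radius $r$,
and $\DD:=D(0,1)$.

\begin{definition}\label{D:motion}
A \emph{holomorphic motion} of a set $A\subset\CC$ is a family of injections
$f_\lambda:A\to\CC$, indexed by $\lambda\in\DD$, such that $f_0$ is the identity
and $f_\lambda(z)$ depends holomorphically on $\lambda$ for every $z\in A$.
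The image $f_\lambda(A)$ is denoted by $A_\lambda$.
\end{definition}

This notion goes back to Ma\~n\'e, Sad and Sullivan \cite{MSS83}.
The dependence of the dimension of $A_\lambda$ on $\lambda$ was studied
by Ransford \cite{Ra93} for hyperbolic Julia sets and by Baribeau and Roy \cite{BR06}
for self-similar sets, and it is central to Astala's work on
quasiconformal distortion \cite{As94}.
Arbitrary sets were treated by Fuhrer, Ransford and Younsi \cite{FRY23},
whose results are phrased in terms of the following class of functions.

\begin{definition}\label{D:infharmonic}
A function $u:\DD\to[0,\infty)$ is \emph{inf-harmonic} if it is the pointwise
infimum of some family of harmonic functions on $\DD$.
\end{definition}

Our purpose is to give a simpler proof of their main theorem
\cite[Theorem~1.3]{FRY23}, which concerns the upper Minkowski dimension $\dimM$.
In all the statements below, $(f_\lambda)$ is a holomorphic motion of a set $A\subset\CC$.

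\begin{theorem}[Fuhrer--Ransford--Younsi]\label{T:Minkowski}
If $A$ is bounded, then so is every $A_\lambda$.
Moreover, unless $\dimM(A_\lambda)$ vanishes identically,
$1/\dimM(A_\lambda)$ is inf-harmonic on $\DD$.
\end{theorem}

The proof in \cite{FRY23} first extends the motion to the whole plane by
Slodkowski's theorem \cite{Sl91}. It then uses the quasiconformality and
quasisymmetry of the extended maps, Tricot's description of $\dimM$ by packings
with disks of unequal sizes, and an implicit function theorem and a normal-family
theorem for inf-harmonic functions. The recent work of Menssen and Younsi
\cite{MY26} on quasi-Assouad dimension follows the same scheme,
and we know of no other proof.

None of these tools is needed here, because the required harmonic functions can be
written down. Take a well-separated set $E\subset A$ with $N$ points, and let $z^*$
be a nearest neighbour of $z$ in $E$. The function
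\[
\lambda\mapsto\frac{1}{N\log N}\sum_{z\in E}\log\frac{1}{|f_\lambda(z)-f_\lambda(z^*)|}
\]
is harmonic. For a good choice of $E$, its value at $0$ is at most $1/\dimM(A)+o(1)$
as $N\to\infty$. By Schottky's theorem, nearest neighbours remain nearest up to a
constant factor, and counting points then shows that its value at any $\lambda$
is at least $1/\dimM(A_\lambda)-o(1)$. It only remains to pass to a limit.

We also reprove the two companion results \cite[Theorems~1.4 and~1.6]{FRY23},
on the packing dimension $\dimP$ and the Hausdorff dimension $\dimH$.
The set $A$ is now arbitrary.

\begin{theorem}[Fuhrer--Ransford--Younsi]\label{T:packing}
Unless $\dimP(A_\lambda)$ vanishes identically,
$1/\dimP(A_\lambda)$ is inf-harmonic on $\DD$.
\end{theorem}

\begin{theorem}[Fuhrer--Ransford--Younsi]\label{T:Hausdorff}
Unless $\dimH(A_\lambda)$ vanishes identically, it vanishes nowhere,
and $1/\dimH(A_\lambda)-1/2$ is a pointwise supremum of inf-harmonic functions on $\DD$.
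\end{theorem}

Ransford and Younsi \cite{RY26} have shown by an example that
$1/\dimH(A_\lambda)$ itself need not be inf-harmonic.

For the Assouad dimension $\dimA$, quasiconformal distortion bounds were obtained by
Chrontsios Garitsis and Tyson \cite{CT23}, and Menssen and Younsi
\cite[Question~1.11]{MY26} asked whether the analogue of Theorem~\ref{T:Minkowski} holds.
Adding one term to the harmonic function above shows that it does.

\begin{theorem}\label{T:Assouad}
Unless $\dimA(A_\lambda)$ vanishes identically,
$1/\dimA(A_\lambda)$ is inf-harmonic on $\DD$.
\end{theorem}

Several of the ideas that we use are due to others.
From \cite{FRY23} we keep the plan of finding a majorant that touches at one point,
the change of base point, and the use of common refinements for the packing dimension.
Averaging logarithms of lengths with fixed weights, so as to obtain a harmonic
function, is an idea of \cite{Ra93,As94}; in particular, Lemma~\ref{L:interpolation}
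is essentially Astala's argument. Nearest-neighbour distances are a familiar way of
estimating dimension and entropy from random samples \cite{BP85,KL87}.
What we believe to be new is their use in \S\ref{S:Minkowski}, and
Theorem~\ref{T:Assouad}. We do not revisit the results of \cite{FRY23} on area
or on motions with prescribed dimension.

Sections~\ref{S:dimension}--\ref{S:harmonic} contain definitions and classical facts.
Theorem~\ref{T:Minkowski} is proved in \S\ref{S:Minkowski}, and the other three
theorems in \S\S\ref{S:packing}--\ref{S:Assouad}. Two remarks follow in
\S\ref{S:conclusion}.

\section{Notions of dimension}\label{S:dimension}

General references for this section are \cite{BP17} and \cite{Fr21}.

\subsection{Minkowski dimension}
A set is \emph{$\delta$-separated} if distinct points of it are at distance at least
$\delta$. For bounded $X\subset\CC$, let $P_\delta(X)$ be the largest cardinality of a
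$\delta$-separated subset of $X$. Then
\[
\dimM(X):=\limsup_{\delta\to0}\frac{\log P_\delta(X)}{\log(1/\delta)},
\]
with $\dimM(\emptyset):=0$. This agrees with the definition by coverings: if
$N_\delta(X)$ is the least number of sets of diameter at most $\delta$ that cover $X$,
then $N_{2\delta}(X)\le P_\delta(X)\le N_{\delta/2}(X)$.
For each $t>\dimM(X)$, there is a constant $L>0$ such that
\begin{equation}\label{E:count}
P_\delta(X)\le(L/\delta)^t\quad(0<\delta\le\diam X).
\end{equation}

\subsection{Packing dimension}
We use Tricot's formula \cite[Proposition~2]{Tr82}, which is often taken as the definition:
\begin{equation}\label{E:packing}
\dimP(X)=\inf_{\cC}\,\sup_{S\in\cC}\,\dimM(S),
\end{equation}
where $\cC$ runs through the countable covers of $X$ by bounded subsets.

\subsection{Hausdorff dimension}
The number $\dimH(X)$ is the infimum of those $s>0$ for which $X$ has countable covers
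$(U_j)$ with $\sum_j(\diam U_j)^s$ arbitrarily small. The Hausdorff dimension of a
countable union is the supremum of the dimensions of its members.

\subsection{Assouad dimension}
The number $\dimA(X)$ is the infimum of those $t>0$ for which there is a constant
$B\ge1$ such that, for every finite set $E\subset X$,
\begin{equation}\label{E:Assouad}
P_\delta(E)\le(B\diam E/\delta)^t\quad(0<\delta\le\diam E).
\end{equation}
The comparison between $P_\delta$ and $N_\delta$ shows that this is equivalent to the
definition by coverings used in \cite{MY26}.

All four dimensions take values in $[0,2]$.

\section{Holomorphic motions and Schottky's theorem}\label{S:motions}

We recall Schottky's theorem, see e.g.\ \cite[Chapter~XII, \S3]{Co78}.

\begin{theorem}[Schottky]\label{T:Schottky}
For $\rho\in[0,1)$ and $R>0$, there is a constant $C(\rho,R)\ge1$ such that
every holomorphic function $g:\DD\to\CC\setminus\{0,1\}$ with $|g(0)|\le R$
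satisfies $|g(\lambda)|\le C(\rho,R)$ for $|\lambda|\le\rho$.
\end{theorem}

The following consequence is well known. The idea is that of the $\lambda$-lemma
of \cite{MSS83}; see also \cite[Chapter~12]{AIM09}.

\begin{lemma}\label{L:three}
If $x,z,w\in A$ and $|x-z|\le R|w-z|$, then
\[
|f_\lambda(x)-f_\lambda(z)|\le C(\rho,R)\,|f_\lambda(w)-f_\lambda(z)|
\quad(|\lambda|\le\rho).
\]
\end{lemma}

\begin{proof}
This is trivial if two of the points coincide. Otherwise, by injectivity, the function
$g(\lambda):=(f_\lambda(x)-f_\lambda(z))/(f_\lambda(w)-f_\lambda(z))$
is holomorphic and omits $0$ and $1$, and $|g(0)|\le R$.
\end{proof}

\begin{corollary}\label{C:diam}
If $z,w\in A$ and $S\subset A\cap\overline{D}(z,R|w-z|)$, then
\[
\diam f_\lambda(S)\le2C(\rho,R)\,|f_\lambda(w)-f_\lambda(z)|\quad(|\lambda|\le\rho).
\]
In particular, $\sup_{|\lambda|\le\rho}\diam f_\lambda(S)<\infty$ for every bounded
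$S\subset A$.
\end{corollary}

\begin{proof}
The inequality follows from the lemma and the triangle inequality.
If $S$ is bounded and contains points $z\ne w$, then the inequality applies
for large $R$, and its right-hand side is continuous in $\lambda$.
\end{proof}

Any $\zeta\in\DD$ can serve as base point. Indeed, if $\phi_\zeta$ is an automorphism
of $\DD$ with $\phi_\zeta(0)=\zeta$, then
\begin{equation}\label{E:rebase}
\lambda\mapsto f_{\phi_\zeta(\lambda)}\circ f_\zeta^{-1}
\end{equation}
is a holomorphic motion of $A_\zeta$, which carries $A_\zeta$ onto
$A_{\phi_\zeta(\lambda)}$. Corollary~\ref{C:diam}, applied to this motion,
shows that $f_\zeta^{-1}$ also takes bounded sets to bounded sets.

\section{Harmonic functions}\label{S:harmonic}

We need two standard facts, see e.g.\ \cite[\S1.3]{Ra95}.

\begin{proposition}[Harnack]\label{P:Harnack}
\begin{enumerate}[\normalfont(i)]
\item If $h\ge0$ is harmonic on $D(0,\rho)$, then
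\[
\frac{\rho-|\lambda|}{\rho+|\lambda|}h(0)\le h(\lambda)\le
\frac{\rho+|\lambda|}{\rho-|\lambda|}h(0)\quad(|\lambda|<\rho).
\]
\item A sequence of harmonic functions on $\DD$ that is bounded above at $0$,
and uniformly bounded below on each compact set, has a subsequence converging
locally uniformly to a harmonic function.
\end{enumerate}
\end{proposition}

Part (ii) holds because, by (i), such a sequence is locally uniformly bounded.

\section{Proof of Theorem~\ref{T:Minkowski}}\label{S:Minkowski}

Let $E$ be a finite subset of $A$ with $N\ge2$ points. For each $z\in E$, choose a
point $z^*$ of $E\setminus\{z\}$ nearest to $z$, and set
\[
H_E(\lambda):=\frac1N\sum_{z\in E}\log\frac1{|f_\lambda(z)-f_\lambda(z^*)|}
\quad(\lambda\in\DD).
\]
The points $z^*$ do not depend on $\lambda$, so $H_E$ is harmonic on $\DD$.

\begin{lemma}\label{L:neighbours}
Let $\lambda\in\DD$ and $C:=C(|\lambda|,1)$. If \eqref{E:count} holds for
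$X=f_\lambda(E)$, with constants $t,L>0$, then
\[
H_E(\lambda)\ge\frac{\log N-1}{t}-\log(CL).
\]
\end{lemma}

\begin{proof}
List the points of $E$ as $z_1,\dots,z_N$ so that the numbers
$r_k:=|f_\lambda(z_k)-f_\lambda(z_k^*)|$ satisfy $r_1\ge\dots\ge r_N$.
If $i<j\le k$, then $|z_j^*-z_j|\le|z_i-z_j|$, so Lemma~\ref{L:three} gives
\[
|f_\lambda(z_i)-f_\lambda(z_j)|\ge r_j/C\ge r_k/C.
\]
Thus $f_\lambda(z_1),\dots,f_\lambda(z_k)$ are $(r_k/C)$-separated.
As $r_k/C\le\diam f_\lambda(E)$, it follows from \eqref{E:count} that
$k\le(CL/r_k)^t$, that is,
\[
\log\frac1{r_k}\ge\frac{\log k}{t}-\log(CL).
\]
Now average over $k$, using $\log N!\ge N\log N-N$.
\end{proof}

\begin{lemma}\label{L:majorant}
If $A$ is bounded and $d:=\dimM(A)>0$, then there is a harmonic function $h$ on $\DD$
such that
\[
h(0)\le1/d\qquad\text{and}\qquad h(\lambda)\,\dimM(A_\lambda)\ge1\quad(\lambda\in\DD).
\]
\end{lemma}

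\begin{proof}
Choose $\delta_n\to0$ and $\delta_n$-separated sets $E_n\subset A$, with $N_n\ge2$
points, such that $\log N_n/\log(1/\delta_n)\to d$. Then $N_n\to\infty$.
The harmonic functions $h_n:=H_{E_n}/\log N_n$ satisfy
\[
h_n(0)\le\frac{\log(1/\delta_n)}{\log N_n}\to\frac1d
\qquad\text{and}\qquad
h_n(\lambda)\ge-\frac{\log\diam A_\lambda}{\log N_n}.
\]
By Corollary~\ref{C:diam} and Proposition~\ref{P:Harnack}(ii), a subsequence converges
to a harmonic function $h$, and $h(0)\le1/d$.

Let $\lambda\in\DD$ and $t>\dimM(A_\lambda)$. Then \eqref{E:count} holds for
$X=A_\lambda$ with some $L$, and hence for every $f_\lambda(E_n)$ with the same $L$.
By Lemma~\ref{L:neighbours},
\[
h_n(\lambda)\ge\frac1t-\frac{1/t+\log(CL)}{\log N_n}.
\]
Therefore $t\,h(\lambda)\ge1$, and we let $t$ decrease to $\dimM(A_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Minkowski}]
The sets $A_\lambda$ are bounded by Corollary~\ref{C:diam}.
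Write $d(\lambda):=\dimM(A_\lambda)$, and suppose that $d(\zeta)>0$ for some $\zeta$.
Applying Lemma~\ref{L:majorant} to the motion \eqref{E:rebase} and composing with
$\phi_\zeta^{-1}$, we obtain a harmonic function $h_\zeta$ with
$h_\zeta(\zeta)\le1/d(\zeta)$ and $h_\zeta\,d\ge1$ on $\DD$.
The latter inequality forces $d>0$ everywhere. So $h_\zeta$ exists for every
$\zeta\in\DD$, and $1/d=\inf_{\zeta\in\DD}h_\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{T:packing}}\label{S:packing}

By the argument just given, it suffices to prove Lemma~\ref{L:majorant} with $\dimP$
in place of $\dimM$ and with $A$ arbitrary. So let $d:=\dimP(A)>0$.
For each countable cover $\cC$ of $A$ by bounded subsets, put
\[
d_\cC(\lambda):=\sup_{S\in\cC}\dimM(f_\lambda(S)).
\]
Both $f_\lambda$ and $f_\lambda^{-1}$ preserve boundedness, so \eqref{E:packing} gives
$\dimP(A_\lambda)=\inf_\cC d_\cC(\lambda)$.

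For $0<s<d$, let $\cK(\cC,s)$ be the set of harmonic functions $h\ge0$ on $\DD$ such that
$h(0)\le1/s$ and $h\,d_\cC\ge1$ on $\DD$. By Proposition~\ref{P:Harnack}(ii), this set is
compact for locally uniform convergence. It is non-empty, because some $S\in\cC$ has
$\dimM(S)>s$, and Lemma~\ref{L:majorant} applies to the motion of $S$.

If $\cC$ consists of all intersections of a member of $\cC_1$ with a member of $\cC_2$,
then $d_\cC\le\min\{d_{\cC_1},d_{\cC_2}\}$, whence
\[
\cK(\cC,\max\{s_1,s_2\})\subset\cK(\cC_1,s_1)\cap\cK(\cC_2,s_2).
\]
Thus the sets $\cK(\cC,s)$ have the finite intersection property, and some $h$ belongs
to all of them. This $h$ satisfies $h(0)\le1/d$ and
$h(\lambda)\dimP(A_\lambda)\ge1$ for all $\lambda\in\DD$.\qed

\section{Proof of Theorem~\ref{T:Hausdorff}}\label{S:Hausdorff}

We shall see that the theorem follows from a Harnack inequality for
\[
v(\lambda):=\frac1{\dimH(A_\lambda)}-\frac12\in[0,\infty].
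\]
That inequality is Astala's distortion estimate \cite{As94}, and we prove it by his
method, with pairs of points of $A$ in place of disks.
We write $\|a\|_q:=(\sum_ja_j^q)^{1/q}$.

\begin{lemma}\label{L:interpolation}
Let $a_1,\dots,a_n$ be positive functions on $D(0,\rho)$ such that each $\log a_j$ is
harmonic and $\sum_ja_j^2\le1$. Given $\lambda\in D(0,\rho)$ and $s\in(0,2)$, define
$\kappa$ and $t$ by
\begin{equation}\label{E:exponents}
\kappa:=\frac{\rho-|\lambda|}{\rho+|\lambda|},\qquad
\frac1t-\frac12=\kappa\Bigl(\frac1s-\frac12\Bigr).
\end{equation}
Then $\|a(\lambda)\|_t\le\|a(0)\|_s^\kappa$.
\end{lemma}

\begin{proof}
Put $p_j:=a_j(\lambda)^t/\|a(\lambda)\|_t^t$ and $I:=\sum_jp_j\log(1/p_j)$, and consider
the harmonic function $u:=\sum_jp_j\log(1/a_j)-I/2$. Since $\sum_jp_j=1$, Jensen's
inequality gives $\sum_jp_j\log(a_j^q/p_j)\le\log\sum_ja_j^q$ for $q>0$. In other words,
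\[
u(\zeta)\ge\Bigl(\frac1q-\frac12\Bigr)I-\log\|a(\zeta)\|_q\quad(|\zeta|<\rho),
\]
with equality when $\zeta=\lambda$ and $q=t$. Taking $q=2$ shows that $u\ge0$,
so $u(\lambda)\ge\kappa u(0)$ by Proposition~\ref{P:Harnack}(i). Hence
\[
\Bigl(\frac1t-\frac12\Bigr)I-\log\|a(\lambda)\|_t\ge
\kappa\Bigl(\frac1s-\frac12\Bigr)I-\kappa\log\|a(0)\|_s,
\]
and the terms containing $I$ cancel.
\end{proof}

\begin{lemma}\label{L:HarnackH}
For all $\lambda\in\DD$, we have
$v(\lambda)\ge v(0)(1-|\lambda|)/(1+|\lambda|)$.
\end{lemma}

\begin{proof}
We may assume that $\dimH(A)<2$. Let $\dimH(A)<s<2$ and $|\lambda|<\rho<1$, and define
$\kappa,t$ by \eqref{E:exponents}. It suffices to show that $\dimH(A_\lambda)\le t$,
for we can then let $\rho\to1$ and $s\to\dimH(A)$. In doing so, we may suppose, by
countable stability, that $A$ is bounded and has more than one point. Put
$C:=C(\rho,3)$ and $M:=\sup_{|\zeta|\le\rho}\diam A_\zeta<\infty$.

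Given $\epsilon>0$, cover $A$ by countably many subsets $U_j$ with
$\sum_j(\diam U_j)^s<\epsilon$. Set aside those with fewer than two points; their union
$Z$ is countable. In each remaining $U_j$, choose $z_j,w_j$ with
$r_j:=|z_j-w_j|\ge\frac12\diam U_j$, and renumber so that $r_1\ge r_2\ge\cdots$.
As in Vitali's covering lemma, go through the indices in order, keeping $j$ unless
$|z_j-z_i|<r_i$ for some $i$ already kept. The set $J$ of indices kept has the
following properties:
\begin{enumerate}[(a)]
\item $|z_i-z_j|\ge\max\{r_i,r_j\}$ for distinct $i,j\in J$;
\item the sets $V_j:=A\cap\overline{D}(z_j,3r_j)$, $j\in J$, cover $A\setminus Z$.
\end{enumerate}

For $j\in J$ and $|\zeta|<\rho$, put $\ell_j(\zeta):=|f_\zeta(z_j)-f_\zeta(w_j)|$.
By (a) and Lemma~\ref{L:three}, the disks $D(f_\zeta(z_j),\ell_j(\zeta)/(2C))$ are
disjoint. They all lie in a disk of radius $2M$, so comparing areas gives
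$\sum_{j\in J}\ell_j(\zeta)^2\le(4CM)^2$. Lemma~\ref{L:interpolation} therefore applies
to any finite number of the functions $a_j:=\ell_j/(4CM)$, and it yields
\[
\Bigl(\sum_{j\in J}\ell_j(\lambda)^t\Bigr)^{1/t}\le(4CM)^{1-\kappa}\epsilon^{\kappa/s}.
\]
By (b), the sets $f_\lambda(V_j)$ and the points of $f_\lambda(Z)$ form a countable
cover of $A_\lambda$. Also $\diam f_\lambda(V_j)\le2C\ell_j(\lambda)$, by
Corollary~\ref{C:diam}. As $\epsilon$ is arbitrary, $\dimH(A_\lambda)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hausdorff}]
Let $\psi_\zeta:=\phi_\zeta^{-1}$. Lemma~\ref{L:HarnackH}, applied to the motion
\eqref{E:rebase}, shows that
\[
v(\lambda)\ge u_\zeta(\lambda):=
v(\zeta)\,\frac{1-|\psi_\zeta(\lambda)|}{1+|\psi_\zeta(\lambda)|}
\quad(\lambda,\zeta\in\DD).
\]
So, if $v$ is infinite at one point, then it is infinite everywhere. Otherwise
$v=\sup_\zeta u_\zeta$, since $u_\zeta(\zeta)=v(\zeta)$, and each $u_\zeta$ is
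inf-harmonic, since
\[
\frac{1-|\psi_\zeta|}{1+|\psi_\zeta|}
=\inf_{|\omega|=1}\Re\frac{\omega+\psi_\zeta}{\omega-\psi_\zeta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:Assouad}}\label{S:Assouad}

Once more, it suffices to prove the analogue of Lemma~\ref{L:majorant}.
Let $d:=\dimA(A)>0$, and let $s_n\in(0,d)$ tend to $d$. Since \eqref{E:Assouad} fails
for $t=s_n$ and $B=n$, there is a finite $\delta_n$-separated set $E_n\subset A$
whose cardinality $N_n\ge2$ satisfies
\[
N_n>(n\diam E_n/\delta_n)^{s_n}.
\]
In particular $N_n\to\infty$. Choose $x_n,y_n\in E_n$ with $|x_n-y_n|=\diam E_n$,
put $\ell_n(\lambda):=|f_\lambda(x_n)-f_\lambda(y_n)|$, and define harmonic functions
\[
h_n:=\frac{H_{E_n}+\log\ell_n}{\log N_n}.
\]
Then $h_n(0)\le\log(\diam E_n/\delta_n)/\log N_n\le1/s_n$. By Corollary~\ref{C:diam},
\begin{equation}\label{E:diamEn}
\diam f_\lambda(E_n)\le2C(\rho,1)\,\ell_n(\lambda)\quad(|\lambda|\le\rho),
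\end{equation}
so $h_n(\lambda)\ge-\log(2C(\rho,1))/\log N_n$ for $|\lambda|\le\rho$.
By Proposition~\ref{P:Harnack}(ii), a subsequence converges to a harmonic function $h$
with $h(0)\le1/d$.

Let $\lambda\in\DD$, let $C:=C(|\lambda|,1)$, and let $t>\dimA(A_\lambda)$.
By \eqref{E:Assouad} and \eqref{E:diamEn}, the hypothesis of Lemma~\ref{L:neighbours}
holds for $E_n$ with $L=2BC\ell_n(\lambda)$, where $B$ does not depend on $n$. Hence
\[
h_n(\lambda)\ge\frac1t-\frac{1/t+\log(2BC^2)}{\log N_n}.
\]
Thus $t\,h(\lambda)\ge1$, and consequently $h(\lambda)\dimA(A_\lambda)\ge1$.\qed

\section{Concluding remarks}\label{S:conclusion}

Quasiconformal theory has played no part in the proofs. It is still needed for the
applications to quasiconformal maps in \cite[\S10]{FRY23}, where a given map must
first be embedded in a holomorphic motion.

Some of those applications involve symmetric motions, for which $A\subset\RR$ and
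$f_{\overline\lambda}(z)=\overline{f_\lambda(z)}$ for $z\in A$. The majorants
constructed in \S\ref{S:Minkowski} and \S\ref{S:Assouad} are limits of linear
combinations of the functions $\log|f_\lambda(z)-f_\lambda(w)|$ with $z,w\in A$.
For a symmetric motion they are therefore invariant under
$\lambda\mapsto\overline\lambda$. So the symmetric versions of
Theorems~\ref{T:Minkowski} and~\ref{T:Assouad} need no separate argument.

\end{document}
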